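\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{pclaim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{plain}
\newtheorem*{lovasz}{Lov\'asz's Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem*{rmain}{Formal Statement of the Main Theorem}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\per}{per}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\prism}{\overline{C_6}}

\title[$K_4$-Free Bricks]{Recognizing $K_4$-Free Bricks in Randomized Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lov\'asz proved in 1983 that every non-bipartite matching covered graph, and hence every brick, contains $K_4$ or the triangular prism as a conformal minor.
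Which bricks contain $K_4$ is a long-standing question of matching theory.
Kothari and Murty answered it for planar bricks, but no polynomial time algorithm, deterministic or randomized, has been known in general.
This paper gives two characterizations, valid for all graphs with perfect matchings.
First, a graph has $K_4$ as a conformal minor if and only if it has three perfect matchings whose pairwise symmetric differences contain, in total, an odd number of circuits of length divisible by four.
Second, it has no such minor if and only if $(-1)^{n/2}\per A\cdot\det A$ is a square modulo $8$, where $A$ is its $n\times n$ generic symmetric adjacency matrix.
From these we obtain a randomized polynomial time algorithm with one-sided error that decides whether a conformal $K_4$ exists and finds one if so.
\end{abstract}

\maketitle

\section{Introduction}
Lov\'asz~\cite{lovasz83} proved the following theorem in his study of ear-decompositions.
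It names the two minimal ways in which a matching covered graph can fail to be bipartite.

\begin{lovasz}
Every non-bipartite matching covered graph has $K_4$ or the triangular prism $\prism$ as a conformal minor.
\end{lovasz}

A connected graph is {\em matching covered} if each of its edges lies in a perfect matching.
A {\em bi-subdivision} of a graph $J$ is obtained by replacing each edge of $J$ with a path of odd length.
We call $J$ a {\em conformal minor} of $G$ if $G$ contains a bi-subdivision $H$ of $J$ such that $G-V(H)$ has a perfect matching.
In this case $G$ is {\em $J$-based}; otherwise it is {\em $J$-free}.

Lov\'asz's Theorem does not say which of the two graphs is present, and so it raises two problems: to recognize the $K_4$-free graphs, and to recognize the $\prism$-free graphs.
Both are really problems about {\em bricks}, the $3$-connected graphs that have a perfect matching after the deletion of any two vertices.
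By the Tight Cut Lemma of Edmonds, Lov\'asz, and Pulleyblank~\cite{elp} (see Kita~\cite{kita} for a graph theoretic proof), these are the non-bipartite graphs at which the tight cut decomposition stops.
Kothari and Murty~\cite{km} showed that, for a cubic brick $J$, a matching covered graph is $J$-free if and only if all the bricks in its decomposition are.

Kothari and Murty also solved both problems for planar bricks.
In particular, a planar brick is $K_4$-free if and only if it has exactly two odd faces.
Lucchesi, Carvalho, Kothari, and Murty~\cite{lckm} then showed that the non-planar case of the $\prism$ problem is essentially the problem of recognizing solid bricks.
The non-planar case of the $K_4$ problem has remained open; see \cite{lckm,lm} and the recent account in \cite{klls}.

Known algorithms for related containment problems do not apply to it.
In bipartite graphs, one can test in polynomial time for a conformal $K_{3,3}$~\cite{little,mccuaig,rst} and for any fixed planar matching covered matching minor~\cite{gkw}, but bipartite graphs are always $K_4$-free.
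A bi-subdivision of $K_4$ can be found by graph minor methods~\cite{klr}, but the rest of the graph need not then have a perfect matching.

In this paper, we characterize and recognize the $K_4$-free graphs with no restriction on the input.

\begin{main}
A graph of even order $n$ is $K_4$-free if and only if its generic symmetric adjacency matrix $A$ makes $(-1)^{n/2}\per A\cdot\det A$ a square modulo $8$.
This property can be tested in randomized polynomial time with one-sided error.
\end{main}

Thus the recognition of $K_4$-free bricks, and of $K_4$-free graphs in general, is in $\mathsf{coRP}$.
In particular, detecting a conformal $K_4$ is not $\mathsf{NP}$-hard unless $\mathsf{NP}=\mathsf{RP}$.
We do not obtain a deterministic algorithm or a construction of all $K_4$-free bricks, and we do not treat the prism.

The proof avoids any search for six disjoint paths.
We attach a parity to each triple of perfect matchings and show that a conformal $K_4$ is the only reason for a triple to be odd.
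In a $K_4$-free graph, the perfect matchings therefore fall into two classes, and this splitting gives a root of a certain quadratic equation over a polynomial ring of characteristic two.
We never compute the classes or the root.
Instead, we evaluate the coefficients of the equation and test whether a discriminant vanishes.

Two ingredients have predecessors.
For bipartite graphs, the evenness of all triples is the multiplicativity of the sign of permutations, which underlies Kotzig's parity theorem on $1$-factorizations~\cite{kotzig}.
The computation of permanents modulo powers of two is due to Valiant~\cite{valiant}.
Bj\"orklund and Husfeldt~\cite{bh} and Hirai and Namba~\cite{hn} applied it to disjoint paths.
Bj\"orklund, Husfeldt, and Kaski~\cite{bhk} compared permanents with determinants to find shortest even directed cycles, and our Lemma~\ref{lem:expansion} is a comparison of the same kind.
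Recently, Pant and Singh~\cite{ps} placed the recognition of Pfaffian graphs in $\mathsf{coRP}$ by an identity test.
What is new here is the characterization of conformal $K_4$'s by odd triples, together with the passage from it to a quadratic equation and its discriminant.

The paper is organized in the following way.
Section~\ref{sec:pre} fixes the notation and states the two known results that we use.
Section~\ref{sec:triple} introduces odd triples and proves the combinatorial characterization.
Section~\ref{sec:proof} proves the Main Theorem.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation and Definitions}
\subsubsection{General Statements}
All graphs are finite and simple; parallel edges have no effect on being $K_4$-free.
The only exception is the graph $\Theta$, which has two vertices joined by three edges and which appears only through its bi-subdivisions.
We write $H_1+H_2$ for the union of two subgraphs, $X\triangle Y$ for the symmetric difference of two sets, and $\FF$ for the field with two elements.

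\subsubsection{Paths and Circuits}
Paths and circuits are regarded as graphs.
The {\em length} of a path or circuit $C$ is its number of edges and is denoted by $|C|$.
We call $C$ {\em odd} or {\em even} according to its length.
An {\em arc} of a circuit is a path contained in it.

\subsubsection{Matchings}
A subgraph $H$ of $G$ is {\em conformal} if $G-V(H)$ has a perfect matching, where the empty graph is considered to have one.
If $M$ and $M'$ are perfect matchings of $G$, then $M\triangle M'$ is the edge set of a family of disjoint even circuits, which we call the {\em circuits of $M\triangle M'$}.
Switching $M$ along any subfamily of them gives a perfect matching.

\subsubsection{Polynomials and Matrices}
For each edge $e$ of $G$, let $x_e$ be an indeterminate.
We write $\ZZ[x]$ and $\FF[x]$ for the polynomial rings in these indeterminates, and we put $x^M:=\prod_{e\in M}x_e$ for $M\subseteq E(G)$.
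The {\em generic symmetric adjacency matrix} $A_G$ has its rows and columns indexed by $V(G)$.
Its $(u,v)$-entry and its $(v,u)$-entry are both $x_{uv}$ if $uv\in E(G)$, and all other entries are zero.

\subsection{Fundamental Properties}
The next lemma describes the two configurations that will arise in Section~\ref{sec:triple}.

\begin{lemma}\label{lem:three}
Let $H$ be a bi-subdivision of $J\in\{K_4,\Theta\}$.
Then $H$ has exactly three perfect matchings, and any two of them differ in a single circuit.
Each edge of $H$ lies in exactly two of these three circuits.
Each edge at a vertex of degree three lies in exactly one of the three perfect matchings.
\end{lemma}
\begin{proof}
Each edge of $J$ is replaced by an odd path, and a perfect matching of $H$ contains both end edges of this path or neither.
Recording the paths of the first kind gives a bijection between the perfect matchings of $H$ and those of $J$.
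Under this bijection, the circuits of a symmetric difference in $H$ are the subdivisions of those in $J$.
The statements hold for $J$ by inspection, and hence for $H$.
\end{proof}

\subsection{Permanents and Identity Testing}
The following two results are used only for the algorithm in Section~\ref{sec:proof:alg}.
The first extends a theorem of Valiant~\cite{valiant} to polynomial entries.
It is the bipartite case of the corresponding theorem for hafnians~\cite[Theorem~2.1]{hn}.

\begin{theorem}[Hirai and Namba~\cite{hn}; see also Datta and Jaiswal~\cite{dj}]\label{thm:per}
Let $k$ be a fixed positive integer.
Given an $n\times n$ matrix whose entries are polynomials of degree at most $\ell$ in one indeterminate over $\ZZ/2^k\ZZ$, its permanent can be computed deterministically in time polynomial in $n$ and $\ell$.
\end{theorem}

\begin{lemma}[Schwartz~\cite{schwartz}, Zippel~\cite{zippel}]\label{lem:sz}
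Let $f$ be a non-zero polynomial of total degree at most $r$ over an integral domain $R$, and let $S\subseteq R$ be finite and non-empty.
If the variables are given independent uniformly random values from $S$, then $f$ vanishes with probability at most $r/|S|$.
\end{lemma}

\section{Structure of Odd Triples}\label{sec:triple}
The new results begin here.
In this section, we define the parity of a triple of perfect matchings and prove Theorem~\ref{thm:triple}, on which Section~\ref{sec:proof} rests.
Throughout the section, $G$ denotes a graph.

\begin{definition}
For perfect matchings $M$ and $M'$ of $G$, let $d(M,M')\in\FF$ be the number, modulo two, of circuits of $M\triangle M'$ whose length is divisible by four.
Equivalently,
\begin{equation}\label{eq:d}
d(M,M')\equiv\sum_{C}\Bigl(\frac{|C|}{2}-1\Bigr)\pmod 2,
\end{equation}
where $C$ ranges over the circuits of $M\triangle M'$.
For perfect matchings $M_1$, $M_2$, and $M_3$, let
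\[
\omega(M_1,M_2,M_3):=d(M_1,M_2)+d(M_1,M_3)+d(M_2,M_3).
\]
The triple is {\em odd} if this value is $1$ and is {\em even} otherwise.
\end{definition}

The parity does not depend on the order of the triple, and a triple with two equal members is even.
The next lemma allows any perfect matching to be exchanged into an odd triple.

\begin{lemma}\label{lem:exchange}
Let $(M_1,M_2,M_3)$ be an odd triple, and let $M$ be a perfect matching of $G$.
Then at least one of $(M,M_2,M_3)$, $(M_1,M,M_3)$, and $(M_1,M_2,M)$ is odd.
\end{lemma}
\begin{proof}
In the sum of $\omega$ over these three triples, each $d(M,M_i)$ occurs twice and each $d(M_i,M_j)$ with $i<j$ occurs once.
The sum is therefore $\omega(M_1,M_2,M_3)=1$.
\end{proof}

\begin{lemma}\label{lem:k4theta}
Let $H$ be a conformal subgraph of $G$ that is a bi-subdivision of $J\in\{K_4,\Theta\}$.
Extend the three perfect matchings of $H$ by one and the same perfect matching of $G-V(H)$.
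The resulting triple is odd if $J=K_4$ and is even if $J=\Theta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:three}, the lengths of the three circuits add up to $2|E(H)|$.
By \eqref{eq:d}, the value of $\omega$ is $|E(H)|-3$ modulo two.
As each edge of $J$ is replaced by an odd path, $|E(H)|$ has the parity of $|E(J)|$, which is $6$ for $K_4$ and $3$ for $\Theta$.
\end{proof}

The next lemma gives the converse, and is the heart of this section.

\begin{lemma}\label{lem:odd2k4}
If $G$ has an odd triple, then $G$ is $K_4$-based.
\end{lemma}
\begin{proof}
Choose an odd triple $(M_1,M_2,M_3)$ with $|M_1\cup M_2\cup M_3|$ minimum, and let $H$ be the spanning subgraph of $G$ with edge set $M_1\cup M_2\cup M_3$.

The value of $\omega$ is the sum of its values on the connected components of $H$.
Hence there is a component $K$ on which the three matchings restrict to an odd triple.
If we replace $M_2$ and $M_3$ with $M_1$ outside $K$, the triple remains odd.
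By minimality, every component of $H$ other than $K$ is therefore a single edge.
As $K$ has three distinct perfect matchings, it is not a circuit.
Thus no component of $H$ is a circuit.

\begin{pclaim}\label{claim:onlythree}
The only perfect matchings of $H$ are $M_1$, $M_2$, and $M_3$.
\end{pclaim}
\begin{proof}
Suppose that $M$ is a fourth one.
By Lemma~\ref{lem:exchange} and symmetry, we may assume that $(M,M_2,M_3)$ is odd.
By minimality, $M\cup M_2\cup M_3=E(H)$.
Hence each edge of $M_1\setminus M$ also lies in $M_2$ or $M_3$, and so its ends have degree at most two in $H$.
Take a circuit of $M\triangle M_1$.
Each of its vertices is an end of an edge of $M_1\setminus M$ and thus has degree two in $H$.
This circuit is then a component of $H$, which is a contradiction.
\end{proof}

By Claim~\ref{claim:onlythree}, $M_1\triangle M_2$ has only one circuit, since two circuits would give four perfect matchings of $H$.
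Denote it by $C$.
It is contained in $K$.
Color the vertices of $C$ black and white alternately.

\begin{pclaim}\label{claim:chords}
The graph $K$ is the union of $C$ and a non-empty family of pairwise disjoint odd paths, called {\em chords}, each of which shares with $C$ only its two ends.
The inner vertices of each chord are matched along it by $M_1$.
Two ends of chords that are consecutive on $C$ have different colors.
\end{pclaim}
\begin{proof}A vertex of $C$ is incident with at most one edge of $H$ outside $C$, and this edge is in $M_3$.
Outside $C$, the matchings $M_1$ and $M_2$ agree.
An edge common to all three matchings is a component of $H$.
Hence each vertex of $K-V(C)$ is incident with exactly two edges of $H$, one in $M_1$ and the other in $M_3$.
As $K$ is connected and differs from $C$, the edges of $K$ outside $C$ form a non-empty family of disjoint paths with both ends on $C$.
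Each of them alternates between $M_3$ and $M_1$, and begins and ends with an edge of $M_3$.
This proves the first two statements.

The vertices of $C$ that are not ends of chords are matched to each other by edges of $M_3\cap E(C)$.
An arc between two consecutive ends therefore has an even number of inner vertices, which proves the last statement.
\end{proof}

\begin{pclaim}\label{claim:mono}
The two ends of each chord have the same color.
\end{pclaim}
\begin{proof}
Suppose that a chord $P$ has ends of different colors.
Then $C+P$ is a bi-subdivision of $\Theta$, and $M_1$ contains a perfect matching of $H-V(C+P)$.
Using it to extend the three perfect matchings of $C+P$, we obtain three distinct perfect matchings of $H$.
They form an even triple by Lemma~\ref{lem:k4theta}.
By Claim~\ref{claim:onlythree}, however, they are $M_1$, $M_2$, and $M_3$.
This is a contradiction.
\end{proof}

Now choose a chord $P$ and an arc $R$ of $C$ between its ends so that $R$ is as short as possible.
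Say that the ends of $P$ are black.
By Claim~\ref{claim:chords}, some inner vertex of $R$ is a white end of a chord $Q$.
The other end of $Q$ is white by Claim~\ref{claim:mono}, and it lies outside $R$ by the choice of $R$.
Hence the four ends of $P$ and $Q$ appear on $C$ in alternating colors and divide $C$ into four odd arcs.
It follows that $C+P+Q$ is a bi-subdivision of $K_4$.
The remaining vertices of $G$ are matched to each other by $M_1$, so this subgraph is conformal.
\end{proof}

\begin{theorem}\label{thm:triple}
For any graph $G$, the following are equivalent.
\begin{enumerate}
\item\label{item:triple:free} $G$ is $K_4$-free.
\item\label{item:triple:even} Every triple of perfect matchings of $G$ is even.
\item\label{item:triple:sign} There is a map $s$ from the perfect matchings of $G$ to $\FF$ such that $d(M,M')=s(M)+s(M')$ for all $M$ and $M'$.
\end{enumerate}
\end{theorem}
\begin{proof}
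Lemmas~\ref{lem:k4theta} and \ref{lem:odd2k4} show that \ref{item:triple:free} and \ref{item:triple:even} are equivalent.
Clearly, \ref{item:triple:sign} implies \ref{item:triple:even}.
If \ref{item:triple:even} holds and $G$ has a perfect matching $N$, then $s(M):=d(N,M)$ satisfies \ref{item:triple:sign}, because $\omega(N,M,M')=0$.
If $G$ has no perfect matching, then \ref{item:triple:sign} is vacuous.
\end{proof}

\begin{remark}
The parity has a topological meaning.
Regard three perfect matchings on $n$ vertices as the color classes of a cubic multigraph, and attach a disk to each two-colored circuit, including those of length two.
This standard construction (see Lins~\cite{lins}) gives a closed, possibly disconnected, surface.
If $c$ disks are attached, its Euler characteristic is $c-n/2$, whereas \eqref{eq:d} gives $\omega\equiv 3n/2-c$.
Thus $G$ is $K_4$-based if and only if some triple gives a surface of odd Euler characteristic.
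The $3$-edge-colorings of $K_4$ and $\prism$ give the projective plane and the Klein bottle, respectively.
\end{remark}

\section{A Proof of the Main Theorem}\label{sec:proof}
\subsection{General Statements}\label{sec:proof:gen}
This subsection defines the polynomials used in the proof, states the Main Theorem in full, and relates the polynomials to the permanent and the determinant.
Since a graph of odd order is $K_4$-free, we assume from now on that
\begin{quote}
$G$ is a graph of even order $n$.
\end{quote}

\begin{definition}
In $\ZZ[x]$, let $P_G:=\per A_G$ and $D_G:=(-1)^{n/2}\det A_G$.
In $\FF[x]$, let
\[
F_G:=\sum_{M}x^M
\qquad\text{and}\qquad
L_G:=\sum_{\{M,M'\}}d(M,M')\,x^Mx^{M'},
\]
where the first sum is over the perfect matchings of $G$ and the second is over the unordered pairs of distinct perfect matchings.
The subscript $G$ is dropped when only one graph is involved.
\end{definition}

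\begin{definition}
Let $e\in E(G)$.
Write
\[
F=F_0+x_eF_1,\qquad L=L_0+x_eL_1+x_e^2L_2,
\]
where $F_i$ and $L_i$ do not contain $x_e$.
The {\em discriminant at $e$} is the polynomial
\begin{equation}\label{eq:disc}
\Delta_e:=L_1^2+F_0F_1L_1+F_1^2L_0+F_0^2L_2\in\FF[x].
\end{equation}
\end{definition}

This is the characteristic two discriminant of the conic $y^2+Fy+L=0$ in the variables $y$ and $x_e$, although only the formula \eqref{eq:disc} will be needed.

\begin{rmain}
The following are equivalent.
\begin{enumerate}
\item\label{item:main:free} $G$ is $K_4$-free.
\item\label{item:main:square} There exists $W\in\ZZ[x]$ with $P_GD_G\equiv W^2\pmod 8$.
\item\label{item:main:root} There exists $g\in\FF[x]$ with $g^2+F_G\,g=L_G$.
\item\label{item:main:disc} $\Delta_e$ is the zero polynomial for every $e\in E(G)$.
\end{enumerate}
Moreover, there is a randomized polynomial time algorithm with the following behavior.
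If $G$ is $K_4$-free, it always reports so.
If $G$ is $K_4$-based, then with probability at least $1/2$ it outputs a bi-subdivision $H$ of $K_4$ in $G$ together with a perfect matching of $G-V(H)$.
\end{rmain}

For example, setting all variables to $1$ in $P_{K_4}D_{K_4}$ gives $9\cdot(-3)\equiv5\pmod 8$, which is not a square.
The proof is divided as follows.
\begin{itemize}
\item The rest of Section~\ref{sec:proof:gen} proves that \ref{item:main:square} and \ref{item:main:root} are equivalent.
\item Section~\ref{sec:proof:free} proves that \ref{item:main:free} implies \ref{item:main:root} and that \ref{item:main:root} implies \ref{item:main:disc}.
\item Section~\ref{sec:proof:based} proves that \ref{item:main:disc} implies \ref{item:main:free}.
\item Section~\ref{sec:proof:alg} gives the algorithm.
\end{itemize}

\begin{lemma}\label{lem:single}
The polynomial $L$ is the sum of $x^Mx^{M'}$ over the unordered pairs $\{M,M'\}$ for which $M\triangle M'$ is a single circuit of length divisible by four.
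\end{lemma}
\begin{proof}
The monomial $x^Mx^{M'}$ determines $M\cap M'$ and $M\triangle M'$, and hence $d(M,M')$.
If $M\triangle M'$ has $j\ge1$ circuits, then exactly $2^{j-1}$ unordered pairs have this monomial.
Their contributions cancel in $\FF[x]$ unless $j=1$.
\end{proof}

In congruences such as those of the next lemma, a polynomial over $\FF$ is identified with the polynomial over $\ZZ$ that has the same coefficients $0$ and $1$.

\begin{lemma}\label{lem:expansion}
We have $D\equiv F^2\pmod 2$ and $P-D\equiv 4L\pmod 8$.
\end{lemma}
\begin{proof}
A permutation that contributes to $P$ or $D$ determines a spanning subgraph $Y$ of $G$ in which each component is a single edge or a circuit.
Let $k(Y)$ be the number of components of $Y$, and let $c(Y)$ be the number of circuits among them.
Let $m(Y)$ be the product of $x_e^2$ over the single edges and of $x_e$ over the edges of the circuits.
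Exactly $2^{c(Y)}$ permutations determine $Y$, and each has monomial $m(Y)$ and sign $(-1)^{n-k(Y)}$.
Therefore
\[
P=\sum_Y 2^{c(Y)}m(Y),\qquad D=\sum_Y\varepsilon(Y)\,2^{c(Y)}m(Y),
\]
where $\varepsilon(Y):=(-1)^{n/2-k(Y)}$.

If $c(Y)=0$, then $E(Y)$ is a perfect matching and $\varepsilon(Y)=1$.
These terms cancel in $P-D$, and they show that $D\equiv\sum_M(x^M)^2\equiv F^2\pmod2$.
If $c(Y)\ge2$, then $(1-\varepsilon(Y))2^{c(Y)}$ is divisible by $8$.

If $c(Y)=1$, then the circuit $C$ of $Y$ is even because $n$ is.
Such subgraphs $Y$ correspond bijectively to the unordered pairs $\{M,M'\}$ that differ in a single circuit, with $m(Y)=x^Mx^{M'}$.
Here $k(Y)=1+(n-|C|)/2$, so that $\varepsilon(Y)=(-1)^{|C|/2-1}$.
Hence $Y$ contributes $4m(Y)$ to $P-D$ if $|C|$ is divisible by four, and nothing otherwise.
Lemma~\ref{lem:single} completes the proof.
\end{proof}

\begin{lemma}\label{lem:square}
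Conditions \ref{item:main:square} and \ref{item:main:root} are equivalent.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:expansion} gives $PD\equiv D^2+4F^2L\pmod 8$.
In particular, $W^2\equiv PD\pmod8$ forces $W\equiv D\pmod 2$.
For $W=D+2U$ with $U\in\ZZ[x]$, we have $W^2\equiv D^2+4(U^2+F^2U)\pmod 8$.
Thus \ref{item:main:square} holds if and only if
\begin{equation}\label{eq:u}
u^2+F^2u=F^2L
\end{equation}
for some $u\in\FF[x]$.
If $g$ satisfies \ref{item:main:root}, then $u:=Fg$ satisfies \eqref{eq:u}.

Conversely, let $u$ satisfy \eqref{eq:u}.
If $F=0$, then $G$ has no perfect matching, $L=0$, and we take $g:=0$.
Otherwise, the rational function $g:=u/F$ satisfies $g^2+Fg=L$.
As this equation is monic in $g$ and $\FF[x]$ is a unique factorization domain, $g$ is a polynomial.
\end{proof}

\subsection{When $G$ is $K_4$-free}\label{sec:proof:free}
In this case, Theorem~\ref{thm:triple} supplies a root of the quadratic equation.

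\begin{lemma}\label{lem:free2root}
If $G$ is $K_4$-free, then there exists $g\in\FF[x]$ with $g^2+Fg=L$.
\end{lemma}
\begin{proof}
Take a map $s$ as in Theorem~\ref{thm:triple}~\ref{item:triple:sign}, and let $g:=\sum_{s(M)=1}x^M$.
Then $F+g=\sum_{s(M')=0}x^{M'}$.
Hence $g^2+Fg=g(F+g)$ is the sum of $x^Mx^{M'}$ over the unordered pairs with $s(M)\neq s(M')$.
These are exactly the pairs with $d(M,M')=1$, and so the sum is $L$.
\end{proof}

The next lemma eliminates the unknown polynomial $g$.

\begin{lemma}\label{lem:root2disc}
If $g^2+Fg=L$ for some $g\in\FF[x]$, then $\Delta_e=0$ for every $e\in E(G)$.
\end{lemma}
\begin{proof}
If $g$ had degree $k\ge2$ in $x_e$, then $g^2+Fg$ would have degree $2k>2$ in $x_e$, which is impossible.
Hence $g=g_0+x_eg_1$, where $g_0$ and $g_1$ do not contain $x_e$.
Comparing coefficients gives
\[
L_0=g_0^2+F_0g_0,\qquad L_1=F_0g_1+F_1g_0,\qquad L_2=g_1^2+F_1g_1.
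\]
Consequently,
\begin{align*}
L_1^2+F_0F_1L_1
&=F_0^2g_1^2+F_1^2g_0^2+F_0^2F_1g_1+F_0F_1^2g_0\\
&=F_0^2L_2+F_1^2L_0,
\end{align*}
that is, $\Delta_e=0$.
\end{proof}

\subsection{When $G$ is $K_4$-based}\label{sec:proof:based}
In the opposite case, we compute the discriminant on a conformal $K_4$.

\begin{lemma}\label{lem:based2disc}
If $G$ is $K_4$-based, then $\Delta_e\neq0$ for some $e\in E(G)$.
\end{lemma}
\begin{proof}
Let $H$ be a bi-subdivision of $K_4$ in $G$, and let $N$ be a perfect matching of $G-V(H)$.
Let $G'$ be the spanning subgraph with edge set $E(H)\cup N$, and let $e$ be an edge of $H$ at a vertex of degree three in $H$.
Setting $x_f=0$ for all $f\notin E(G')$ turns $F_G$ and $L_G$ into $F_{G'}$ and $L_{G'}$.
It therefore turns the discriminant of $G$ at $e$ into that of $G'$, and it suffices to show that the latter is non-zero.

By Lemma~\ref{lem:three}, $G'$ has exactly three perfect matchings $M_1$, $M_2$, and $M_3$, and we may assume that only $M_1$ contains $e$.
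Write $x^{M_1}=x_ea$, $x^{M_2}=b$, and $x^{M_3}=c$, and let $d_{ij}:=d(M_i,M_j)$.
For $G'$, we have
\[
F_0=b+c,\quad F_1=a,\quad L_0=d_{23}bc,\quad L_1=a(d_{12}b+d_{13}c),\quad L_2=0.
\]
Using $d_{ij}^2=d_{ij}$, we obtain
\begin{align*}
\Delta_e&=a^2\bigl(d_{12}b^2+d_{13}c^2+(b+c)(d_{12}b+d_{13}c)+d_{23}bc\bigr)\\
&=(d_{12}+d_{13}+d_{23})\,a^2bc.
\end{align*}
The coefficient is $\omega(M_1,M_2,M_3)$, which is $1$ by Lemma~\ref{lem:k4theta}.
\end{proof}

Lemmas~\ref{lem:square}, \ref{lem:free2root}, \ref{lem:root2disc}, and \ref{lem:based2disc} together prove the equivalence of the four conditions.

\subsection{The Algorithm}\label{sec:proof:alg}
It remains to test Condition~\ref{item:main:disc} and to extract a conformal $K_4$.
We may assume $n\ge4$.
Let $\ell:=\lceil\log_2 4n\rceil$, let $z$ be a new indeterminate, and let $S$ be the set of polynomials in $\FF[z]$ of degree less than $\ell$.
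Thus $|S|\ge4n$.

\begin{lemma}\label{lem:evaluate}
Given $\alpha\in S^{E(G)}$ and $e\in E(G)$, the value $\Delta_e(\alpha)\in\FF[z]$ can be computed deterministically in polynomial time.
\end{lemma}
\begin{proof}
We first evaluate $F_K$ and $L_K$, where $K$ is any subgraph of $G$ of even order, at any point with coordinates in $S$.
Regard the coordinates as polynomials over $\ZZ$ and substitute them into $A_K$.
The value of $D_K$ can be computed in polynomial time, and so can that of $P_K$ modulo $8$ by Theorem~\ref{thm:per}.
By Lemma~\ref{lem:expansion}, dividing their difference by four gives the value of $L_K$ in $\FF[z]$.
By the same lemma, the value of $D_K$ modulo two is the square of the value of $F_K$, which we recover by halving every exponent of $z$.

Now let $e=uv$.
By the definitions,
\[
F_0=F_{G-e},\quad F_1=F_{G-u-v},\quad L_0=L_{G-e},\quad L_2=L_{G-u-v},
\]
and $L_0+L_1+L_2$ is obtained from $L_G$ by setting $x_e=1$.
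Hence the five polynomials in \eqref{eq:disc} can be evaluated at $\alpha$ from three permanents and three determinants.
\end{proof}

\begin{lemma}\label{lem:decide}
There is a randomized polynomial time test that never accepts a $K_4$-free graph and accepts each $K_4$-based graph with probability at least $1/2$.
\end{lemma}
\begin{proof}
Choose $\alpha\in S^{E(G)}$ uniformly at random, and accept if $\Delta_e(\alpha)\neq0$ for some edge $e$.
This takes polynomial time by Lemma~\ref{lem:evaluate}.
A $K_4$-free graph is never accepted, by Lemmas~\ref{lem:free2root} and \ref{lem:root2disc}.
If $G$ is $K_4$-based, then some $\Delta_e$ is non-zero by Lemma~\ref{lem:based2disc}.
As $F$ and $L$ are homogeneous of degrees $n/2$ and $n$, this discriminant has degree $2n-2$.
By Lemma~\ref{lem:sz}, it vanishes at $\alpha$ with probability less than $1/2$.
\end{proof}

\begin{lemma}\label{lem:find}
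There is an algorithm as described in the Formal Statement of the Main Theorem.
\end{lemma}
\begin{proof}
Let $m:=|E(G)|$; we may assume $m\ge1$.
Repeat the test of Lemma~\ref{lem:decide} independently $\lceil\log_2 2m\rceil$ times and accept if any run does.
The error probability is then at most $1/(2m)$.
Start with $G':=G$, and examine the edges of $G$ one at a time.
Delete the current edge $f$ from $G'$ if the repeated test accepts $G'-f$.
At the end, if one component of $G'$ is a bi-subdivision of $K_4$ and all the others are single edges, output these components.
Otherwise, report that $G$ is $K_4$-free.

Any subgraph that is output is a correct answer, so a $K_4$-free graph is always reported as such.
Let $G$ be $K_4$-based.
With probability at least $1/2$, none of the $m$ repeated tests errs.
In that event, the final graph $G'$ is $K_4$-based.
Since a spanning subgraph of a $K_4$-free graph is $K_4$-free, $G'-f$ is $K_4$-free for every remaining edge $f$.
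Hence $G'$ consists exactly of a bi-subdivision of $K_4$ and a perfect matching of the other vertices, and the algorithm outputs them.
\end{proof}

With Lemma~\ref{lem:find}, every part of the Main Theorem is proved.

\begin{remark}
The permanents in Lemma~\ref{lem:evaluate} can be computed in $\mathsf{NC}^2$ by the theorem of Datta and Jaiswal~\cite{dj}, and the edges can be treated in parallel.
The test of Lemma~\ref{lem:decide} therefore places the recognition of $K_4$-free graphs in $\mathsf{coRNC}$ as well.
\end{remark}

\end{document}
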